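\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fv}{\mathbf{f}}
\newcommand{\gv}{\mathbf{g}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\braket}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

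\begin{document}

\title[A short proof of complete ionization in $d=2$]{A short proof of complete ionization for a time-periodic point interaction in $d=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study a quantum particle in the plane under a point interaction whose strength oscillates harmonically, and give a short, self-contained proof of the complete ionization theorem of Borrelli, Carlone and Tentarelli. The proof rests on one invertibility lemma for Jacobi matrices and one rank-one identity, and it needs no assumption on the frequency. It also sharpens the decay rate: the survival probability of the initial bound state is $O(t^{-2}\log^{-4}t)$ outside an explicit sequence of resonant frequencies, and $O(t^{-2})$ along that sequence. At the resonant frequencies the original asymptotic formula needs a periodic correction, which we compute.
\end{abstract}

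\maketitle

\section{Introduction}

The subject of this paper is the long-time behavior of the Schr\"odinger equation
\begin{equation}\label{eq:formal}
 i\frac{\partial\psi}{\partial t}=H(t)\psi,\qquad \text{``}H(t)=-\Delta+\alpha(t)\delta(\mathbf x)\text{''},\qquad \mathbf x\in\R^2,
\end{equation}
where $\alpha$ is a real function of time. The operator $H(0)$ has exactly one bound state $\varphi_0$. \emph{Complete ionization} means that the solution issued from $\varphi_0$ has a \emph{survival probability} $|\braket{\varphi_0}{\psi(t)}|^2$ that tends to zero as $t\to+\infty$.

Our aim is a short proof of this property, with a decay rate, when $\alpha$ is monochromatic. We first construct the dynamics (Theorem \ref{teo:wp}) and then find the asymptotics of the survival amplitude (Theorem \ref{teo:cion}).

Models of this kind are studied because they allow one to follow ionization at any field strength, without perturbation theory. They also arise as effective descriptions of a particle coupled to intense quantized fields \cite{CCFO}. The one-dimensional problem was solved by Costin, Costin, Lebowitz and Rokhlenko \cite{CCLR} (see also \cite{CCL}), and the three-dimensional one by Correggi, Dell'Antonio, Figari and Mantile \cite{CDFM}. In two dimensions the evolution was studied in \cite{CCF}, and the ionization theorem is due to Borrelli, Carlone and Tentarelli \cite{BCT}, the work closest to ours. They build the solution from a Volterra equation with a very singular kernel. They then continue its Laplace transform to the whole left half-plane, count the poles by continued fractions and a deformation in the coupling, and sum over infinitely many branch cuts.

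From \cite{CCLR,CDFM,BCT} we take the general scheme: the Laplace transform leads to a recurrence, an imaginary part excludes homogeneous solutions, and the inversion contour is moved to the left. Three choices shorten it.
\begin{itemize}
\item We derive the recurrence directly from the weak equation, so no Volterra equation appears.
\item We fold the inversion integral onto one period, as is customary in Floquet theory, and cross the imaginary axis only slightly. There is then one short cut and no pole.
\item We never divide by the diagonal of the recurrence, and at the branch point we remove only the singular logarithm, whereas \cite{CDFM,BCT} remove its whole row and column. What remains is invertible for \emph{all} parameters, and the standard rank-one inversion formula restores the logarithm.
\end{itemize}

The rates we find have known analogues for regular potentials. The decay $1/(t\log^2t)$ is that of autonomous two-dimensional problems with a regular threshold, found by Murata \cite{Mu} (see also \cite{EG}). Periodic coefficients, and slower decay at threshold resonances, were found for time-periodic potentials in $\R^3$ by Galtbayar, Jensen and Yajima \cite{GJY}. None of these results is used below.

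\subsection{The model}

We use the standard definition of the point interaction \cite[Ch.~I.5]{AGHH}, in the quadratic form version and with the normalization of \cite{BCT}. Scalar products are linear in the second argument, and $\|\cdot\|$ is the norm of $L^2(\R^2)$ or of $\ell^2$.

For $\lambda\in\C\setminus(-\infty,0]$ let $\G_\lambda\in L^2(\R^2)$ be the Green's function of $-\Delta+\lambda$. Its unitary Fourier transform is $(2\pi)^{-1}(|\mathbf k|^2+\lambda)^{-1}$. For $\lambda>0$ set $\theta_\lambda:=\frac1{2\pi}\big(\log\frac{\sqrt\lambda}{2}+\gamma\big)$, where $\gamma$ is Euler's constant. Then $H(t)$ is the self-adjoint operator associated with the form
\begin{equation}\label{eq:form}
 \F_t(\psi):=\|\nabla\phi_\lambda\|^2+\lambda\|\phi_\lambda\|^2-\lambda\|\psi\|^2+(\alpha(t)+\theta_\lambda)|q|^2
\end{equation}
on the domain
\[
 \V:=\{\psi=\phi_\lambda+q\,\G_\lambda:\ \phi_\lambda\in H^1(\R^2),\ q\in\C\}.
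\]
The space $\V$, the form $\F_t$ and the \emph{charge} $q$ do not depend on the choice of $\lambda>0$. We give $\V$ the Hilbert structure of $H^1(\R^2)\oplus\C$ and write $\F_t(\cdot,\cdot)$ for the sesquilinear form. The Cauchy problem for \eqref{eq:formal} is understood in the weak sense:
\begin{equation}\label{eq:weak}
 i\frac{d}{dt}\braket{\chi}{\psi(t)}=\F_t(\chi,\psi(t))\quad\forall\chi\in\V,\qquad \psi(0)=\psi_0.
\end{equation}

The eigenvalue $-\kappa$ of $H(0)$ and its normalized eigenfunction are given by
\begin{equation}\label{eq:bound}
 \kappa:=4e^{-4\pi\alpha(0)-2\gamma},\qquad \varphi_0:=\cC_0\,\G_\kappa,\qquad \cC_0:=\sqrt{4\pi\kappa}.
\end{equation}

\subsection{Main results}

We begin with the existence of the dynamics.

\begin{teo}[Global well-posedness]\label{teo:wp}
Let $\alpha\in W^{1,\infty}_{loc}([0,+\infty))$ be real and let $\psi_0\in\V$. Problem \eqref{eq:weak} has a unique weakly continuous solution $\psi:[0,+\infty)\to\V$. Its charge $q(t)$ is continuous, and $\|\psi(t)\|$ is constant. If $\alpha$ and $\dot\alpha$ are bounded, then $|q(t)|\le Ce^{t\|\dot\alpha\|_\infty/2}$.
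\end{teo}

This function satisfies \eqref{eq:weak} at every $t>0$, so it is the solution considered in \cite{BCT}. The theorem is an instance of the classical theory of forms with constant domain \cite{Ki,LM}, which was applied to moving point interactions in \cite{Po}. We include its short proof to keep the paper self-contained.

\smallskip
\noindent\textbf{Monochromatic assumption.} From now on, except in Section \ref{sec:wp},
\begin{equation}\label{eq:mono}
 \alpha(t)=\alpha_0\sin(\omega t+\eta)+c,\qquad \alpha_0\in\R\setminus\{0\},\quad\omega>0,\quad\eta,c\in\R .
\end{equation}

\smallskip
To describe the resonances, consider the self-adjoint Jacobi matrix on $\ell^2(\{1,2,\dots\})$ given by
\[
 (My)_n:=y_n\log n+2\pi|\alpha_0|\,(y_{n-1}+y_{n+1}),\qquad y_0:=0 .
\]
It is a bounded perturbation of $\diag(\log n)$. Its spectrum therefore consists of eigenvalues $E_1\le E_2\le\dots$, and $|E_j-\log j|\le4\pi|\alpha_0|$ by the min-max principle. The set of \emph{resonant frequencies} is
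\begin{equation}\label{eq:Sigma}
 \Sigma:=\{\omega_j:j\ge1\},\qquad \omega_j:=\kappa_c\,e^{-E_j},\qquad\kappa_c:=4e^{-4\pi c-2\gamma}.
\end{equation}
It depends only on $|\alpha_0|$ and $c$, and it accumulates only at $0$. Finally, let $U(t):=e^{it\Delta}$.

\begin{teo}[Complete ionization]\label{teo:cion}
Assume \eqref{eq:mono}, let $\psi$ solve \eqref{eq:weak} with $\psi_0=\varphi_0$, and set $\Theta(t):=\braket{\varphi_0}{\psi(t)}$. Then there are $B,b>0$ such that
\begin{equation}\label{eq:decomp}
 \Theta(t)=\braket{\varphi_0}{U(t)\varphi_0}+L(t)+R(t),\qquad |R(t)|\le Be^{-bt},\qquad\forall t>0,
\end{equation}
where, for a continuous $\frac{2\pi}{\omega}$-periodic function $P$ and as $t\to+\infty$,
\begin{align*}
 &\textup{(i) if }\omega\notin\Sigma, & L(t)&=\frac{i}{\kappa t}+\frac{P(t)+o(1)}{t\log^2t}, & \Theta(t)&=\frac{P(t)+o(1)}{t\log^2t};\\[.2cm]
 &\textup{(ii) if }\omega\in\Sigma, & L(t)&=\frac{i}{\kappa t}+\frac{P(t)+o(1)}{t}, & \Theta(t)&=\frac{P(t)+o(1)}{t}.
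\end{align*}
\end{teo}

Let us compare this with \cite[Theorem 1.3]{BCT}. That theorem asserts \eqref{eq:decomp} together with
\begin{equation}\label{eq:BCT}
 L(t)\sim\frac{C_1+C_2\log t}{t},\qquad C_1,C_2\in\C,
\end{equation}
and hence $|\Theta(t)|^2=O((\log t/t)^2)$. It assumes a no-resonance condition, which is printed as $\omega/\kappa\notin\N$ and used as $\kappa/\omega\notin\N$. Theorem \ref{teo:cion} gives the decomposition, and a better bound, at every frequency. For $\omega\notin\Sigma$ it gives \eqref{eq:BCT} with the explicit constants
\[
 C_1=i/\kappa,\qquad C_2=0 .
\]
In particular the term $\log t/t$ is never present, and the term $C_1/t$ cancels the leading term of the free evolution.

For $\omega\in\Sigma$ the meaning of \eqref{eq:BCT} matters. The proof in \cite{BCT} bounds the contribution of all branch cuts but one by $O(1/t)$ and absorbs it into $C_1$. If \eqref{eq:BCT} is read accordingly, as $L(t)=C_2\,t^{-1}\log t+O(1/t)$, then Theorem \ref{teo:cion} contains it at every frequency. If it is read as an exact asymptotic equivalence, then it can be false on $\Sigma$, and (ii) is the statement that must replace it. This follows from our last result.

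\begin{pro}\label{pro:example}
If $\omega\in\Sigma$, then $P$ is either identically zero or non-constant. It is non-constant when $\eta=c=0$, $|\alpha_0|$ is small and $\omega=\omega_1$. In that case $\kappa<\omega<2\kappa$, so neither $\omega/\kappa$ nor $\kappa/\omega$ is an integer.
\end{pro}

Indeed, if $\omega\in\Sigma$ and $P\equiv0$, then \eqref{eq:BCT} holds with the constants above. If $P$ is non-constant, then $tL(t)$ is bounded and has no limit, so no constants fit \eqref{eq:BCT}, whatever exponentially small $R$ is chosen. Thus Theorem \ref{teo:cion} proves the exact equivalence \eqref{eq:BCT} in every case in which it is true.

\begin{rem}
As $\alpha_0\to0$ one has $\omega_j\to\kappa_c/j$ and $\kappa\to\kappa_c$. So $\kappa/\omega\notin\N$ is the weak-field limit of the condition $\omega\notin\Sigma$. For $\omega\in\Sigma$ the half-line system that is inverted at $p=0$ in \cite[Section 3.3.2]{BCT} has a nontrivial kernel (see Lemma \ref{lem:res}).
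\end{rem}

\subsection{Organization of the paper}

\begin{itemize}
\item[(i)] Section \ref{sec:wp} proves Theorem \ref{teo:wp}.
\item[(ii)] Section \ref{sec:laplace} is devoted to the Laplace transform of the charge:
\begin{itemize}
\item Section \ref{subsec:eq} derives its equation;
\item Section \ref{subsec:right} solves it on the closed right half-plane;
\item Section \ref{subsec:origin} solves it around the origin.
\end{itemize}
\item[(iii)] Section \ref{sec:ion} proves Theorem \ref{teo:cion}.
\item[(iv)] Appendix \ref{app} proves Proposition \ref{pro:example}, which is not needed for the theorems.
\end{itemize}

\section{Global well-posedness: proof of Theorem \ref{teo:wp}}\label{sec:wp}

We use the Galerkin method and the Lions--Magenes lemma \cite[Ch.~III, Lemma 1.2]{Te}. The lemma says that if $\psi\in L^2(0,T;\V)$ and $\dot\psi\in L^2(0,T;\V^*)$, then $\psi\in C([0,T];L^2(\R^2))$ and $\frac{d}{dt}\|\psi\|^2=2\re\braket{\psi}{\dot\psi}_{\V,\V^*}$.

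\begin{proof}[Proof of Theorem \ref{teo:wp}]
It suffices to work on an arbitrary interval $[0,T]$.

\emph{Step (i): uniqueness.} A weakly continuous solution is bounded in $\V$, and by \eqref{eq:weak} its derivative is bounded in $\V^*$. Since $\F_t(\psi)$ is real, the lemma gives $\frac{d}{dt}\|\psi\|^2=0$. Uniqueness follows by linearity.

\emph{Step (ii): existence.} Choose $\lambda$ with $\alpha+\theta_\lambda\ge1$ on $[0,T]$. By \eqref{eq:form}, the quantity $\E_t(\psi):=\F_t(\psi)+\lambda\|\psi\|^2$ is equivalent to $\|\psi\|_\V^2$, and $\E_t(\psi)\ge|q|^2$. Let $\V_N\ni\psi_0$ be increasing finite-dimensional subspaces of $\V$ with dense union. Let $\psi_N(t)\in\V_N$, with charge $q_N(t)$, solve the linear ordinary differential equation obtained by imposing \eqref{eq:weak} only for $\chi\in\V_N$. The choices $\chi=\psi_N$ and $\chi=\dot\psi_N$ show that $\|\psi_N\|$ is constant and that $\re\F_t(\dot\psi_N,\psi_N)=0$. Hence $\frac{d}{dt}\E_t(\psi_N)=\dot\alpha\,|q_N|^2\le|\dot\alpha|\,\E_t(\psi_N)$, and
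\begin{equation}\label{eq:energy}
 \E_t(\psi_N(t))\le\E_0(\psi_0)\exp\int_0^t|\dot\alpha(s)|\dd s .
\end{equation}
So $\psi_N$ is uniformly bounded in $\V$, and for each $\chi\in\bigcup_N\V_N$ the functions $\braket{\chi}{\psi_N(\cdot)}$ are equi-Lipschitz for large $N$. By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence converges weakly in $\V$, at every $t$, to a weakly continuous function $\psi$. Passing to the limit in the time-integrated equation gives \eqref{eq:weak}.

The charge is a bounded linear functional on $\V$, so $q(t)$ is continuous and $|q(t)|^2$ is at most the right-hand side of \eqref{eq:energy}. If $\alpha$ is bounded, $\lambda$ can be chosen independently of $T$, which gives the last claim.
\end{proof}

\section{The Laplace transform of the charge}\label{sec:laplace}

From here on $\psi_0=\varphi_0$, and $\widehat q(p):=\int_0^\infty e^{-pt}q(t)\dd t$ denotes the Laplace transform. By Theorem \ref{teo:wp} we can fix $\nu>0$ such that $e^{-\nu t}q(t)$ decays exponentially. With the principal branch of the logarithm, set
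\begin{equation}\label{eq:mu}
 \mu(p):=\frac1{4\pi}\Big(\log\frac p\kappa-\frac{i\pi}2\Big),\qquad
 \beta(p):=\frac{\cC_0}{p-i\kappa},\qquad f(p):=\beta(p)\mu(p).
\end{equation}
Since $\mu(i\kappa)=0$, both $\mu$ and $f$ are holomorphic on $\C\setminus(-\infty,0]$. We also write
\[
 a(t):=\alpha(t)-\alpha(0)=a_{-1}e^{-i\omega t}+a_0+a_1e^{i\omega t},
\]
where $a_0=c-\alpha(0)$ is real, $a_{-1}=\overline{a_1}$ and $|a_1|=|\alpha_0|/2\ne0$.

\subsection{The equation in the Laplace domain}\label{subsec:eq}

Let $\Theta_0(t):=\braket{\varphi_0}{U(t)\varphi_0}$ and $Z:=\Theta-\Theta_0$. By Plancherel's theorem and two integrations by parts,
\begin{equation}\label{eq:free}
 \Theta_0(t)=\kappa\int_0^\infty\frac{e^{-iEt}}{(E+\kappa)^2}\dd E=\frac{1}{i\kappa t}+O(t^{-2}).
\end{equation}

\begin{pro}\label{pro:laplace}
For $\re p=\nu$,
\begin{equation}\label{eq:charge}
 \mu(p)\,\widehat q(p)+\widehat{aq}(p)=f(p)\qquad\text{and}\qquad \widehat Z(p)=i f(p)\,\widehat q(p).
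\end{equation}
\end{pro}

\begin{proof}
Take $\chi=\G_\lambda$, with $\lambda>0$, in \eqref{eq:weak}. This function has $\phi_\lambda=0$ and charge $1$, and $\alpha(0)+\theta_\lambda=\frac1{4\pi}\log\frac\lambda\kappa$ by \eqref{eq:bound}. Therefore
\[
 \Big(i\frac{d}{dt}+\lambda\Big)\int_{\R^2}\G_\lambda\,\psi(t)=\Big(a(t)+\frac1{4\pi}\log\frac\lambda\kappa\Big)q(t).
\]
Plancherel's theorem gives $\int_{\R^2}\G_\lambda\,\varphi_0=\cC_0\frac{\log(\lambda/\kappa)}{4\pi(\lambda-\kappa)}$. So the Laplace transform of the last equation is
\[
 (ip+\lambda)\int_{\R^2}\G_\lambda\,\widehat\psi(p)=i\,\cC_0\frac{\log(\lambda/\kappa)}{4\pi(\lambda-\kappa)}+\widehat{aq}(p)+\frac{\log(\lambda/\kappa)}{4\pi}\,\widehat q(p).
\]
Both sides are holomorphic in $\lambda\in\C\setminus(-\infty,0]$, so the identity holds on that whole set. At $\lambda=-ip$ the left-hand side vanishes, and we obtain the first equation in \eqref{eq:charge}.

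At $\lambda=\kappa$, after multiplication by $\cC_0$, we obtain $i(p-i\kappa)\widehat\Theta=i+\cC_0\,\widehat{aq}$. Combined with the first equation, this gives
\[
 \widehat\Theta=\frac1{p-i\kappa}-i\beta\,\widehat{aq}=\frac1{p-i\kappa}-i\beta^2\mu+if\,\widehat q .
\]
On the other hand, \eqref{eq:free} and partial fractions give
\[
 \widehat\Theta_0(p)=\kappa\int_0^\infty\frac{\mathrm{d}E}{(p+iE)(E+\kappa)^2}=\frac1{p-i\kappa}-i\beta(p)^2\mu(p).
\]
Subtracting yields the second equation.
\end{proof}

Since $\widehat{aq}(p)=\sum_{|k|\le1}a_k\widehat q(p-ik\omega)$, the first equation in \eqref{eq:charge} is a three-term recurrence for the values $\widehat q(p+in\omega)$. To write it as an operator equation, let $(e_n)$ be the canonical basis of $\ell^2=\ell^2(\Z)$ and define
\[
 (Ku)_n:=a_1u_{n-1}+a_0u_n+a_{-1}u_{n+1},\qquad X:=\{u:\ (u_n\log(2+|n|))_n\in\ell^2\}.
\]
The operator $K$ is bounded and self-adjoint on $\ell^2$, and $X$, with its natural norm, embeds compactly in $\ell^2$. Set
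\[
 \J(p):=\diag\big(\mu(p+in\omega)\big)+K,\qquad \fv(p):=\big(f(p+in\omega)\big)_n .
\]
The recurrence then reads
\begin{equation}\label{eq:system}
 \J(p)\big(\widehat q(p+in\omega)\big)_n=\fv(p).
\end{equation}

In the strip $\Omega:=\{|\im p|<\omega\}$ only the entries with $n=0$ are singular. We split them off, defining $\A(p)$ and $\gv(p)$ by
\begin{equation}\label{eq:split}
 \J(p)u=\A(p)u+\mu(p)\,u_0\,e_0,\qquad \fv(p)=\gv(p)+\beta(p)\mu(p)\,e_0 .
\end{equation}
As $|n|\to\infty$ we have $\mu(p+in\omega)=\frac1{4\pi}\log|n|+O(1)$ and $f(p+in\omega)=O(\log|n|/|n|)$, locally uniformly in $p$. Hence $\A(p):X\to\ell^2$ and $\gv(p)\in\ell^2$ are holomorphic on $\Omega$, while $\J$ and $\fv$ are holomorphic on $\Omega\setminus(-\infty,0]$.

\subsection{The closed right half-plane}\label{subsec:right}

The next lemma is the only invertibility result we need. Its injectivity argument is the one used in \cite{CCLR,CDFM,BCT}.

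\begin{lem}\label{lem:inv}
Let $d_n=\frac1{4\pi}\log(2+|n|)+O(1)$ be complex numbers with $\im d_n\le0$ for all $n$ and $\im d_n<0$ for $n<0$. Then $\diag(d_n)+K:X\to\ell^2$ is invertible. In particular, the following operators are invertible:
\begin{itemize}
\item[(a)] $\J(p)$, whenever $\re p\ge0$, $|\im p|\le\omega/2$ and $p\ne0$;
\item[(b)] $\A(0)$.
\end{itemize}
\end{lem}

\begin{proof}
The operator is a compact perturbation of the isomorphism $\frac1{4\pi}\diag(\log(2+|n|))$ from $X$ to $\ell^2$, so it suffices to prove that it is injective. Let $u$ be in its kernel. Since $K$ is self-adjoint,
\[
 0=\im\braket{u}{(\diag(d_n)+K)u}=\sum_n|u_n|^2\im d_n ,
\]
and so $u_n=0$ for $n<0$. Since $a_{-1}\neq0$, the rows $n=-1,0,1,\dots$ of the equation give in turn $u_0=0$, $u_1=0$, $u_2=0$, and so on.

Claims (a) and (b) follow from $\im\mu(p)=\frac1{4\pi}(\arg p-\frac\pi2)$, with $d_0=0$ in case (b).
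\end{proof}

\subsection{The origin}\label{subsec:origin}

By Lemma \ref{lem:inv}(b), $\A(p)^{-1}$ exists and is holomorphic near $p=0$. So are
\[
 v(p):=\A(p)^{-1}e_0,\qquad m(p):=v_0(p),\qquad h(p):=\big(\A(p)^{-1}\gv(p)\big)_0-\beta(p).
\]
As $p\to0$ we have $|\mu(p)|\to\infty$ and $p\mu(p)\to0$. Thus $|1+m\mu|\to\infty$ if $m(0)\ne0$, and $1+m\mu\to1$ if $m(0)=0$. In both cases we can fix $0<r<\min\{\kappa,\omega/2\}$ such that $\A(p)$ is invertible for $|p|\le r$ and
\begin{equation}\label{eq:half}
 |1+m(p)\mu(p)|\ge\tfrac12\qquad\text{for }|p|\le r,\ p\notin[-r,0].
\end{equation}

\begin{pro}\label{pro:origin}
For $|p|\le r$ with $p\notin[-r,0]$, the operator $\J(p)$ is invertible, and $u=\J(p)^{-1}\fv(p)$ satisfies
\begin{equation}\label{eq:rankone}
 u=\A^{-1}\gv-\frac{\mu h}{1+m\mu}\,v,\qquad u_0=\beta+\frac{h}{1+m\mu}.
\end{equation}
\end{pro}

\begin{proof}
By \eqref{eq:split}, $\A^{-1}\J u=u+\mu u_0v$. This rank-one perturbation of the identity is invertible because $1+m\mu\ne0$. The equation $\J u=\fv$ becomes
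\[
 u=\A^{-1}\gv-\mu\,(u_0-\beta)\,v .
\]
Its component $n=0$ reads $(1+m\mu)(u_0-\beta)=h$, and \eqref{eq:rankone} follows.
\end{proof}

The two cases of Theorem \ref{teo:cion} are distinguished by the value of $m(0)$.

\begin{lem}\label{lem:res}
One has $m(0)=0$ if and only if $\omega\in\Sigma$. In that case $v_n(0)=0$ for all $n\le0$.
\end{lem}

\begin{proof}
Let $\A_+$ be the compression of $\A(0)$ to the indices $n\ge1$. Its diagonal entries are $\mu(in\omega)+a_0=\frac1{4\pi}\log(n\omega/\kappa_c)$. Conjugation by the unitary operator $\diag((a_1/|a_1|)^n)$ turns $4\pi\A_+$ into $M+\log(\omega/\kappa_c)$. So $\A_+$ has a nontrivial kernel exactly when $\omega\in\Sigma$.

Write $v=v(0)$. If $v_0=0$, then $\braket{v}{\A(0)v}=\braket{v}{e_0}=0$. Taking the imaginary part gives $v_n=0$ for $n<0$, and so $v$ is a nonzero element of $\ker\A_+$. Conversely, let $0\ne y\in\ker\A_+$ and extend it by zero to $n\le0$. Then $\A(0)y=a_{-1}y_1e_0$, so $y$ is a multiple of $v$, and $v_0=0$.
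\end{proof}

\section{Complete ionization: proof of Theorem \ref{teo:cion}}\label{sec:ion}

For $x,y\in\ell^2$ write $[x,y]_t:=\sum_ne^{in\omega t}x_ny_n$, so that $|[x,y]_t|\le\|x\|\,\|y\|$. Wherever $\J(p)$ is invertible, define
\[
 W_t(p):=\big[\fv(p),\J(p)^{-1}\fv(p)\big]_t .
\]

\begin{proof}[Proof of Theorem \ref{teo:cion}]
\emph{Step (i): reduction to one period.} On the line $\re p=\nu$ both $f$ and $\widehat q$ are square integrable, the latter by Plancherel's theorem. Hence $\widehat Z=if\widehat q$ is integrable on this line, and since $Z$ is continuous the inversion formula holds at every $t>0$. Moreover, for almost every $p$ on the line the sequence $(\widehat q(p+in\omega))_n$ belongs to $\ell^2$, and then to $X$ by \eqref{eq:system}. By Lemma \ref{lem:inv}(a) it equals $\J(p)^{-1}\fv(p)$ if $|\im p|\le\omega/2$. Cutting the line into segments of length $\omega$, we get
\begin{equation}\label{eq:fold}
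 Z(t)=\frac1{2\pi}\int_{\nu-i\infty}^{\nu+i\infty}e^{pt}f(p)\widehat q(p)\dd p=\frac1{2\pi}\int_{\nu-i\omega/2}^{\nu+i\omega/2}e^{pt}\,W_t(p)\dd p .
\end{equation}

\emph{Step (ii): shift of the contour.} Invertibility is an open condition, and by Lemma \ref{lem:inv}(a) it holds for $\J$ on the compact set $\{i\xi:r/2\le|\xi|\le\omega/2\}$. Together with Lemma \ref{lem:inv}(a) and Proposition \ref{pro:origin}, this provides $b\in(0,r/2)$ such that $\J(p)$ is invertible, and $W_t$ is holomorphic, on the slit rectangle
\[
 \{-b\le\re p\le\nu,\ |\im p|\le\omega/2\}\setminus[-b,0].
\]
For $|p|\le r$, formulas \eqref{eq:split} and \eqref{eq:rankone} give
\begin{equation}\label{eq:W}
 W_t=[\gv,\A^{-1}\gv]_t+\beta^2\mu+\frac{\mu}{1+m\mu}\,h\,k_t,\qquad k_t:=\beta-[\gv,v]_t .
\end{equation}
Every function on the right except $\mu$ is holomorphic on $|p|\le r$, with bounds independent of $t$. By \eqref{eq:half}, $W_t$ has boundary values $W_t(-s\pm i0)$ on the two sides of the slit, and $W_t(p)=O(|\log|p||)$ as $p\to0$.

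We can therefore apply Cauchy's theorem in the slit rectangle, with no contribution from the origin. Replacing $p$ by $p+i\omega$ only shifts the index $n$ in $\J$ and $\fv$, so $W_t(p+i\omega)=e^{-i\omega t}W_t(p)$. Hence the integrals over the two horizontal sides cancel, and \eqref{eq:fold} becomes $Z=L+R$ with
\begin{gather*}
 R(t):=\frac1{2\pi}\int_{-b-i\omega/2}^{-b+i\omega/2}e^{pt}\,W_t(p)\dd p,\\
 L(t):=\frac1{2\pi}\int_0^be^{-st}\big(W_t(-s-i0)-W_t(-s+i0)\big)\dd s .
\end{gather*}
On the left side of the rectangle $W_t$ is bounded uniformly in $t$, so $|R(t)|\le Be^{-bt}$. This proves \eqref{eq:decomp}.

\emph{Step (iii): the integral along the slit.} Let $\mu_\pm(s):=\mu(-s\pm i0)$ and
\[
 D(s):=\big(1+m(-s)\mu_+(s)\big)\big(1+m(-s)\mu_-(s)\big),
\]
so that $|D|\ge1/4$ by \eqref{eq:half}. Across the slit $\mu$ jumps by $\mu_+-\mu_-=i/2$, and so $\mu/(1+m\mu)$ jumps by $i/(2D)$. Thus \eqref{eq:W} gives
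\[
 L(t)=\frac1{4\pi i}\int_0^be^{-st}\Big(\beta(-s)^2+\frac{h(-s)\,k_t(-s)}{D(s)}\Big)\dd s .
\]
Replacing $\beta$, $h$, $k_t$ by their values at $0$ changes the bracket by $O(s)$, uniformly in $t$, and so changes $L$ by $O(t^{-2})$. Since $\beta(0)^2=-4\pi/\kappa$, we obtain
\begin{equation}\label{eq:L}
 L(t)=\frac{i}{\kappa t}+\frac{h(0)\,k_t(0)}{4\pi i\,t}\,I(t)+O(t^{-2}),\qquad I(t):=\int_0^{bt}\frac{e^{-y}}{D(y/t)}\dd y .
\end{equation}
The function $t\mapsto k_t(0)$ is continuous and $\frac{2\pi}\omega$-periodic. It remains to evaluate $I(t)$, using Lemma \ref{lem:res}.

If $\omega\notin\Sigma$, then $m(0)\neq0$ and $D(s)/\log^2s\to(m(0)/4\pi)^2$ as $s\to0$. The range $y>\sqrt t$ contributes $O(e^{-\sqrt t})$ to $I(t)$. For $y\le\sqrt t$ we have $|\log(y/t)|\ge\frac12\log t$, so $\log^2t/D(y/t)$ is bounded for large $t$, and it converges pointwise to $(4\pi/m(0))^2$. By dominated convergence $I(t)\log^2t\to(4\pi/m(0))^2$. This gives the formula for $L$ in (i), with
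\[
 P(t)=\frac{4\pi\,h(0)\,k_t(0)}{i\,m(0)^2}.
\]

If $\omega\in\Sigma$, then $m(0)=0$ and $D(s)\to1$ as $s\to0$. By dominated convergence $I(t)\to1$. This gives the formula for $L$ in (ii), with
\begin{equation}\label{eq:Pres}
 P(t)=\frac{h(0)\,k_t(0)}{4\pi i}.
\end{equation}

In both cases the term $i/(\kappa t)$ in \eqref{eq:L} cancels the leading term of \eqref{eq:free}, and the formulas for $\Theta$ follow.
\end{proof}

\begin{rem}
The same proof covers every non-constant real trigonometric polynomial $\alpha$. If its degree is $N$, then $K$ is a self-adjoint band matrix with $a_{-N}\ne0$, and in Lemma \ref{lem:inv} one uses the rows $n=-N,-N+1,\dots$. Theorem \ref{teo:cion} then holds with the condition $\omega\in\Sigma$ replaced by $m(0)=0$.
\end{rem}

\appendix

\section{The resonant frequencies: proof of Proposition \ref{pro:example}}\label{app}

Let $\omega\in\Sigma$, and write $v=v(0)$ and $\gv=\gv(0)=(g_n)_n$. By Lemma \ref{lem:res}, $v$ is supported in $n\ge1$, so the row $n=0$ of $\A(0)v=e_0$ reads $a_{-1}v_1=1$. Moreover $g_1=f(i\omega)\ne0$, because $f$ has no zeros on the positive imaginary axis: the only zero of $\mu$ is simple and is cancelled by the pole of $\beta$. Hence
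\[
 k_t(0)=\beta(0)-\sum_{n\ge1}e^{in\omega t}g_nv_n
\]
is non-constant. By \eqref{eq:Pres}, $P$ vanishes identically if $h(0)=0$, and is non-constant otherwise.

Now take $\eta=c=0$, so that $a_0=0$ and $\kappa=\kappa_c$, and let $\omega=\omega_1$. The upper left $2\times2$ block of $M$ has negative determinant, so $-4\pi|\alpha_0|\le E_1<0$. Therefore
\[
 \kappa<\omega\le\kappa\,e^{4\pi|\alpha_0|},
\]
and $\omega<2\kappa$ for small $|\alpha_0|$. It remains to show that $h(0)\ne0$ for small $|\alpha_0|$.

The diagonal of $\A(0)$ is real on the support of $v$, and $K$ is self-adjoint. Hence
\[
 h(0)+\beta(0)=\braket{\A(0)v}{\A(0)^{-1}\gv}=\braket{v}{\gv}.
\]
We have $|v_1|=2/|\alpha_0|$. The tail $v':=(v_n)_{n\ge2}$ solves $\A'v'=-a_1v_1e_2$, where $\A'$ is the compression of $\A(0)$ to $n\ge2$. Since $|a_1v_1|=1$ and $\A'\ge\frac{\log2}{4\pi}-|\alpha_0|$, the norm $\|v'\|$ stays bounded as $\alpha_0\to0$. In the same limit $\omega\to\kappa$, so $\|\gv\|$ stays bounded and $g_1\to f(i\kappa)\ne0$. We conclude that
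\[
 |h(0)|=\frac{2|g_1|}{|\alpha_0|}+O(1)\longrightarrow+\infty\qquad\text{as }\alpha_0\to0 ,
\]
which completes the proof. \qed

\end{document}
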